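\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Thin branes of arbitrary codimension in Einstein gravity:
Equation of state, positive-energy embeddings in ten dimensions
and the range of the codimension-two restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been argued that Einstein gravity admits a four-dimensional universe
as a delta-like source only in five or six dimensions. We examine this
restriction for limits of smooth metrics which remain bounded and
non-degenerate. First we prove it, with no symmetry or block structure, for
metrics whose time dependence is slow in a precise sense. A brane with $q$
spatial dimensions, codimension at least two and no transverse stress must
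then obey $(D-3)\sigma+qp=0$, which above codimension two contradicts the
weak energy condition. Then we show that without slowness the restriction is
false. We construct smooth exact solutions which satisfy the dominant and
strong energy conditions and converge uniformly to the Minkowski metric,
while their stress-energy converges to radiation confined to a brane of any
codimension, for instance a 3-brane in ten dimensions. The limiting brane has
no exterior field, because its energy is cancelled by that of gravity. The
same solutions show that the Green--Wald positivity theorem for backreaction
fails under uniform convergence alone. We also give a static,
Poincar\'e-invariant variant made of D3-branes.
\end{abstract}

\maketitle

\section{Introduction}

Matter concentrated on a hypersurface has been well understood in general
relativity since the work of Israel \cite{isr66}. His junction conditions
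became the basic tool of models in which the Universe is a wall in a larger
spacetime \cite{walls}. String theory, however, suggests six extra dimensions
rather than one. With this motivation Zloshchastiev \cite{zlo} studied
singular embeddings with $D_E>1$ extra dimensions. He concluded that $D_E$
cannot exceed two, so that in $D=10$ the remaining dimensions must form a
product. His argument was that a delta-form of degree $D_E>2$ does not fit
into the curvature 2-form. This does not settle the matter, since the
coefficients of a 2-form can be distributions supported in any codimension.

The rigorous results depend on the class of metrics. Geroch and Traschen
\cite{gt} proved that if the metric and its inverse are bounded and the first
derivatives are square integrable, curvature can concentrate only in
codimension one (see \cite{sv} for a review). This class excludes even the
cosmic string. Codimension two was treated under structural assumptions in
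\cite{isr77,gar,vc,tra}. In particular, Traschen \cite{tra} derived the
pure-tension equation of state for a class of block-diagonal metrics. She
asked whether off-diagonal terms allow another equation of state, and whether
curvature can be concentrated in higher codimension, six being the case of
interest. The constructions known to us for $D_E>2$ either add Lovelock terms
to the action \cite{cz} or keep the brane thick \cite{ab}.

A thin brane stands for a limit of thick ones, so the theory of weak limits
of spacetimes \cite{bur} is also relevant. Green and Wald \cite{gw} considered
metrics converging uniformly with bounded first derivatives, and matter
obeying the weak energy condition. They proved that the effective
gravitational stress-energy is traceless and has nonnegative energy density.
No matter can then survive in a flat limit. Their example with negative
effective energy \cite{gw2} uses matter which violates the energy condition.
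Under uniform convergence alone, the strong energy condition was recently
shown to pass to the limit for uniformly globally hyperbolic sequences
\cite{mrs}.

Our aim is to find out when the restriction $D_E\le2$ holds. Theorem
\ref{t1} proves it for slowly varying metrics, including all stationary ones,
and answers Traschen's first question negatively in that class. Theorem
\ref{t2} gives static positive-energy branes with any $D_E\ge3$, at the price
of an unbounded redshift. The main result, Theorem \ref{t3}, gives
positive-energy branes of any codimension with the whole spacetime metric
converging uniformly. To our knowledge all three statements are new.

Several ideas are borrowed. Korzy\'nski \cite{kor} showed with nested dust
initial data that many weakly gravitating scales can add up to a large mass
deficit. We use his mechanism in solutions of Majumdar--Papapetrou type
\cite{mp,d3}. The new step is to find coordinates in which such a geometry is
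uniformly close to a flat one, and to compute the source there. These
coordinates combine nested dilations, in the spirit of \cite{dt}, with
corrugations of Nash--Kuiper type \cite{nk}.

In Sec.~\ref{s2} we define thin limits and collect the curvature formulae.
In Sec.~\ref{s3} we prove the restriction and then construct the embeddings
which evade it. In Sec.~\ref{s4} we discuss their meaning and limitations.

\section{Thin limits and decomposition of curvature}\label{s2}

We work in $D\ge4$ dimensions with signature $(-,+,\dots,+)$, $x^0=t$, and
units in which $G^\mu_\nu=T^\mu_\nu$. Norms of tensors are Euclidean norms of
their components. Put
\[
\cT^\mu_\nu[g]=\sqrt{-g}\,G^\mu_\nu .
\]
A sequence of smooth metrics $g_j$ on an open subset of $\R^D$ has a
\emph{thin limit with source} $\cT$ if two conditions hold:
\begin{itemize}
\item $g_j$ and $g_j^{-1}$ are locally bounded, uniformly in $j$;
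\item $\cT^\mu_\nu[g_j]$ is bounded in $L^1_{\rm loc}$ and converges to the
measure $\cT^\mu_\nu$ against continuous functions of compact support.
\end{itemize}
The usual smoothings of shells and cones are examples.

For a brane $V$ we use coordinates $(t,x^1,\dots,x^q,y^1,\dots,y^{D_E})$ with
$V=\{y=0\}$, so that $D=1+q+D_E$. Its energy density, mean pressure and
transverse stress are the measures
\begin{equation}\label{sp}
\sigma=-\cT^0_0|_V,\qquad
p=\frac1q\sum_{i=1}^q\cT^i_i|_V,\qquad
P_\perp=\sum_{a=1}^{D_E}\cT^{y^a}_{y^a}|_V .
\end{equation}
Matter confined to $V$ has $P_\perp=0$. If $\partial_t$ is orthogonal to the
$x^i$-directions on $V$, the weak energy condition on the brane implies
$\sigma\ge0$ and $\sigma+p\ge0$.

Let $\xi=\partial_t$ be timelike. Write $W^2=-g_{00}$, $u=\xi/W$,
$h=g+u\otimes u$ and $\dot g=\partial_tg=\mathcal L_\xi g$. Decompose
$\nabla_\mu u_\nu=-u_\mu a_\nu+\vartheta_{\mu\nu}+\omega_{\mu\nu}$ into
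acceleration, expansion tensor and vorticity, and let $\vartheta$ be the
trace of $\vartheta_{\mu\nu}$. From
$\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu=\dot g_{\mu\nu}$ we get
\begin{equation}\label{kin}
\vartheta_{\mu\nu}=\frac{h_\mu^\alpha h_\nu^\beta\dot g_{\alpha\beta}}{2W},
\qquad
a_\mu=h_\mu^\alpha\Big(\partial_\alpha\ln W+\frac{\dot g_{\alpha0}}{W^2}\Big).
\end{equation}
The Ricci identity for $u$ is Raychaudhuri's equation,
\begin{equation}\label{ray}
R_{\mu\nu}u^\mu u^\nu=\nabla_\mu(a^\mu-\vartheta u^\mu)+\vartheta^2
-\vartheta_{\mu\nu}\vartheta^{\mu\nu}+\omega_{\mu\nu}\omega^{\mu\nu}.
\end{equation}
For $\xi$ it reads $R^\mu_\nu\xi^\nu=\nabla_\nu Z^{\mu\nu}$, where
$Z^{\mu\nu}=\nabla^\mu\xi^\nu-g^{\mu\nu}\nabla_\alpha\xi^\alpha$. Contracting
with $\nabla_\mu t$ and using $\nabla_\mu\nabla_\nu t=-\Gamma^0_{\mu\nu}$
gives a time-dependent form of Komar's identity,
\begin{equation}\label{kom}
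\sqrt{-g}\,R^0_0=\partial_\nu(\sqrt{-g}\,Z^{0\nu})
+\sqrt{-g}\,\Pi^{\mu\nu}\Gamma^0_{\mu\nu},\qquad
\Pi_{\mu\nu}=\tfrac12\big(\dot g_{\mu\nu}
-g_{\mu\nu}g^{\alpha\beta}\dot g_{\alpha\beta}\big).
\end{equation}

Our examples belong to the family
\begin{equation}\label{gH}
g_H=H^{-2/d}\eta_{(d)}+H^{2/(n-2)}dx^2,\qquad -\Delta H=\nu\ge0 .
\end{equation}
Here $\eta_{(d)}$ is the $d$-dimensional Minkowski metric, $x\in\R^n$,
$n\ge3$, the density $\nu(x)$ is smooth with compact support, and $H\to1$ at
infinity. For $d=1$ these are the Majumdar--Papapetrou solutions of
Einstein--Maxwell theory with charged dust \cite{mp}. For $d=4$, $n=6$ they
describe a continuous distribution of D3-branes \cite{d3}. They are smooth
and have no horizons.

Put $K=1/d+1/(n-2)$. Let $i,k$ refer to the first factor and $a,b$ to the
second. In the orthonormal frame the formulae for warped products and
conformal changes give
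\[
H^{\frac2{n-2}}R^i_k=\frac{\Delta\ln H}{d}\,\delta^i_k,\qquad
H^{\frac2{n-2}}R_{ab}=-\frac{\Delta\ln H}{n-2}\,\delta_{ab}
-K\frac{\partial_aH\partial_bH}{H^2}.
\]
Hence the frame components of the Einstein tensor are
$KH^{-2-2/(n-2)}\tau$, where $\tau^{ia}=0$ and
\begin{equation}\label{tau}
\tau^{ik}=-\big(H\nu+\tfrac12|\nabla H|^2\big)\eta^{ik},\qquad
\tau^{ab}=\tfrac12|\nabla H|^2\delta^{ab}-\partial_aH\partial_bH .
\end{equation}
The energy density dominates the absolute values of the principal pressures,
and $R_{00}\ge0$. So the dominant and strong energy conditions hold.
Integration by parts gives
\begin{equation}\label{parts}
\int\frac{|\nabla H|^2}{H}\,d^nx=\int\nu\ln H\,d^nx .
\end{equation}

\section{Singular limit: the restriction and its failure}\label{s3}

\subsection{Slowly varying metrics obey the restriction}

Call a thin limit \emph{slow} if, locally and uniformly in $j$,
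\begin{itemize}
\item $g_{00}$ is negative and bounded away from zero;
\item $\dot g$ is bounded in $L^2$;
\item $\Pi^{\mu\nu}\Gamma^0_{\mu\nu}$ is equi-integrable.
\end{itemize}
The last two conditions hold for every stationary sequence, with no
assumption on spatial derivatives or off-diagonal terms. They hold if
$\dot g$ is bounded and the shift vanishes, because then only those
$\Gamma^0_{\mu\nu}$ which are $O(|\dot g|)$ enter. They also hold if $\dot g$
is bounded and $|\partial g|\le C/|y|$ with $D_E\ge2$, as for an evolving
conical defect.

\begin{theorem}\label{t1}
In a slow thin limit, every brane with $D_E\ge2$ satisfies
\begin{equation}\label{eos}
(D-3)\sigma+qp+P_\perp=0 .
\end{equation}
Suppose that $P_\perp=0$. If $D_E=2$, then $p=-\sigma$. If $D_E>2$,
$\sigma\ge0$ and $\sigma+p\ge0$, then $\sigma=p=0$.
\end{theorem}

To prove this, we first bound $\nabla\xi$. By (\ref{kin}),
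$\vartheta_{\mu\nu}=O(|\dot g|)$ and $d\ln W=a+O(|\dot g|)$. Multiply
(\ref{ray}) by $\varphi^2\sqrt{-g}/W$, where $\varphi$ is a test function,
and integrate by parts. The derivative of $1/W$ produces $a_\mu a^\mu$ with
the same sign as the vorticity term. Both terms are uniformly positive
definite, since $a$ and $\omega$ are orthogonal to $u$. Thus
\[
\int\varphi^2(|a|^2+|\omega|^2)\le
C\int\varphi^2\big(|R^\mu_\nu|+|\dot g|^2+|\dot g||a|\big)
+C\int|\varphi||d\varphi|\,(|a|+|\dot g|).
\]
The Ricci tensor is bounded in $L^1_{\rm loc}$ because $\cT[g_j]$ is. By
Young's inequality, $a$ and $\omega$ are bounded in $L^2_{\rm loc}$. The same
is then true of $\nabla\xi=W\nabla u+dW\otimes u$, and hence of $Z$.

The left side of (\ref{kom}) converges to the measure
$\mathcal R=\cT^0_0-\cT^\mu_\mu/(D-2)$. For Lipschitz $\varphi$ supported in
a fixed compact set we obtain
\[
\Big|\int\varphi\,d\mathcal R\Big|\le C\|d\varphi\|_{L^2}
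+C\sup_j\int|\varphi|\,|\Pi^{\mu\nu}\Gamma^0_{\mu\nu}| .
\]
Take $\varphi=\chi\zeta_\epsilon$, where $\chi$ is any test function and
$\zeta_\epsilon$ is the classical logarithmic cutoff. It equals $1$ for
$|y|\le\epsilon^2$, vanishes for $|y|\ge\epsilon$, and is linear in $\ln|y|$
in between. For $D_E\ge2$ we have
$\|d\varphi\|_{L^2}^2=O(1/|\ln\epsilon|)$. The second term tends to zero by
equi-integrability. So $\int_V\chi\,d\mathcal R=0$ for every $\chi$, which is
(\ref{eos}). For $P_\perp=0$ this equation reads
$q(\sigma+p)=-(D_E-2)\sigma$, and the remaining assertions follow. $\square$

In particular, confined matter on a slow 3-brane in ten dimensions would need
$p=-7\sigma/3$.

\subsection{Nested charges: static embeddings with $D_E>2$}

\noindent\emph{A Cantor distribution of dimension $n-2$}

Let $b$ be a large multiple of $2^nn!$, and put $M=b^{n-2}$ and $r_k=b^{-k}$.
Choose $M$ points $\zeta_1,\dots,\zeta_M$ in the ball $B(0,1/2)\subset\R^n$,
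at mutual distances at least $10/b$, forming a set invariant under signed
permutations of the coordinates. To do so, fix a small closed ball in
$B(0,1/2)$ whose images under this group are disjoint. It has room for a
number of order $b^n$ of such points. Take $M/(2^nn!)$ of them and add their
images.

Let $w$ be a word of length $|w|=k\le N$ in the letters $1,\dots,M$. Its
children are the words $w'=wl$, and its ancestor of length $l$ is $w|l$. Put
\[
c_\emptyset=0,\qquad c_{wl}=c_w+r_k\zeta_l,\qquad B_w=B(c_w,r_k).
\]
The doubled balls $2B_{w'}$ of the children are disjoint and lie in $B_w$.
Let $\Omega_w$ be $2B_w$ with these doubled balls removed; for $|w|=N$
nothing is removed. The sets $\Omega_w$ partition $2B_\emptyset$. For
$w\ne\emptyset$, fix a smooth cutoff $\chi_w$ which equals $1$ on $B_w$, is
supported in $2B_w$, and has $|\nabla\chi_w|\le C/r_k$.

Let $\nu_N$ be the sum of rescaled copies of one smooth nonnegative radial
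bump, with mass $M^{-N}$ in each $B_w$, $|w|=N$. Every ball $B_w$ then
carries mass $r_k^{n-2}$. Let $U=(-\Delta)^{-1}\nu_N$. Let $U_w$ be the
infimum over $B_w$ of the potential of the part of $\nu_N$ outside $B_w$. In
particular $U_\emptyset=0$.

\begin{lemma}\label{l1}
There are $c,C>0$, independent of $N$ and $w$, such that
\begin{equation}\label{U}
c\le U_{w'}-U_w\le C,\qquad |U-U_w|\le C\ \text{on }\Omega_w .
\end{equation}
Moreover $U\le CN$ everywhere and $U\ge cN$ on the support of $\nu_N$.
Outside $2B_\emptyset$, both $U$ and the integral of $|\nabla U|^2$ are at
most $C$.
\end{lemma}

Indeed, let $x\in2B_w$ and $1\le l\le k$. The siblings of $w|l$ carry mass at
most $r_{l-1}^{n-2}$ at distance at least $7r_l$ from $x$. Their potential
has gradient $O(1/r_l)$. The sum over $l$ is $O(1/r_k)$, so the potential of
the charge outside $B_w$ oscillates by $O(1)$ on $2B_w$.

Passing from $w$ to $w'$ adds the siblings of $w'$. Their mass is comparable
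to $r_k^{n-2}$, and they lie at distances between $7r_{k+1}$ and $2r_k$ from
the points of $B_{w'}$. This proves the first estimate in (\ref{U}).

On $\Omega_w$ the charge inside $B_w$ contributes $O(1)$. For $k<N$ it is at
distance at least $r_{k+1}$, and for $k=N$ it has density $O(r_N^{-2})$. This
proves the second estimate. The remaining bounds follow by summing (\ref{U})
over the ancestors, and from the unit total mass of $\nu_N$. $\square$

\medskip
\noindent\emph{Poincar\'e-invariant branes}

\begin{theorem}\label{t2}
Let $D_E\ge3$ and let $\sigma>0$ be a constant. There are smooth metrics
$W_j(y)^2\eta_{(q+1)}+\gamma_j(y)$ on $\R^D$ which satisfy the dominant and
strong energy conditions and have the following properties. The transverse
metrics $\gamma_j$ converge uniformly to the Euclidean one. The warp factors
satisfy $0<W_j\le1$ and converge to $1$ uniformly away from $y=0$. As
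measures,
\[
G^i_k\to-\sigma\,\delta^i_k\,\delta^{(D_E)}(y),\qquad
G^a_b\to\frac{D_E-2}{D_E}\,\sigma\,\delta^a_b\,\delta^{(D_E)}(y).
\]
\end{theorem}

For the proof, take (\ref{gH}) with $d=q+1$, $n=D_E$ and $H=1+\varepsilon U$.
Put $\lambda_w=(1+\varepsilon U_w)^{1/(n-2)}$ and introduce the coordinates
\[
y=F(x)=x+\sum_{w'}\chi_{w'}(x)\,(\lambda_{w'}-\lambda_w)(x-c_{w'}),
\]
where $w$ is the parent of $w'$. By (\ref{U}), on $\Omega_w$ we have
$DF=\lambda_wI+O(\varepsilon)$ and
$H^{1/(n-2)}=\lambda_w+O(\varepsilon)$. Outside $2B_\emptyset$, $F$ is the
identity and $H=1+O(\varepsilon)$. Thus
\[
DF=H^{1/(n-2)}\big(I+O(\varepsilon)\big)
\]
everywhere, \emph{uniformly in $N$}. For small $\varepsilon$, $F$ is a proper
local diffeomorphism of $\R^n$, and hence a diffeomorphism. In the new
coordinates $\gamma_{ab}=\delta_{ab}+O(\varepsilon)$ and
\[
G^\mu_\nu\,d^ny=KH^{-1}\big(\tau^\mu_\nu+O(\varepsilon|\tau|)\big)\,d^nx .
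\]

Let $J=\int|\nabla H|^2/H$. By (\ref{parts}) and the lemma,
$J\ge\varepsilon\ln(1+c\varepsilon N)$. By (\ref{tau}) and the symmetry of
$\nu_N$,
\[
\int\frac{\tau^i_k}{H}=-\Big(\varepsilon+\frac J2\Big)\delta^i_k,\qquad
\int\frac{\tau^a_b}{H}=\frac{n-2}{n}\,\frac J2\,\delta^a_b,\qquad
\int\frac{|\tau|}{H}\le C(\varepsilon+J).
\]
The region outside $2B_\emptyset$ contributes $O(\varepsilon^2)$ to the last
integral. Let $\varepsilon\to0$, with $N$ so large that $J\to\infty$.
Replacing $H(x)$ by $H(x/\ell)$ and $F(x)$ by $\ell F(x/\ell)$ multiplies all
these integrals by $\ell^{n-2}$. Choose $K\ell^{n-2}J=2\sigma$. Then
$\ell\to0$, and the theorem follows. $\square$

These branes have a transverse pressure, and $\inf W_j\to0$, so they are not
thin limits in the sense of Sec.~\ref{s2}. The next construction removes both
defects.

\subsection{Corrugated coordinates: uniform limits in any codimension}

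\begin{theorem}\label{t3}
Let $n=D-1\ge3$ and $2\le q\le n$, and let $\sigma$ be any locally finite
nonnegative Borel measure on $\R^n$. There are smooth metrics $g_j$ on $\R^D$
such that:
\begin{enumerate}
\item[(a)] each $g_j$ is isometric to a solution (\ref{gH}) with $d=1$, and
so satisfies the dominant and strong energy conditions;
\item[(b)] $\sup_{\R^D}|g_j-\eta|\to0$;
\item[(c)] the sequence has a thin limit with source
\[
\cT^\mu_\nu=\diag\big(-1,\underbrace{1/q,\dots,1/q}_{q},0,\dots,0\big)\,
dt\otimes\sigma .
\]
\end{enumerate}
\end{theorem}

For $D=10$, $q=3$ and $\sigma=\sigma_0\,\delta^{(6)}(y)$, the source is a
conserved radiation fluid on a 3-brane, with no transverse stress.

The idea is that clocks deep in the potential well are slow by a factor $H$.
In flat spacetime the same slowing is produced by motion with Lorentz factor
$H$. We therefore map the static worldlines to rapidly zigzagging ones, and
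raise their speed a little at each level of the Cantor set.

\medskip
\noindent\emph{The array of clusters}

Fix a continuous function $f\ge0$, $f\not\equiv0$, of compact support in
$\R^n$. There are three parameters: a large number $A$, the depth $N$ and a
lattice spacing $\beta$. We send first $\beta\to0$, then $N\to\infty$, and
then $A\to\infty$. All estimates are meant in this order. The constants $c,C$
and those in $O(\cdot)$ depend only on $n$ and $f$. Those in $O_A(\cdot)$ may
also depend on $A$.

By the lemma, $I_N=\int|\nabla U|^2=\int U\nu_N$ lies between $cN$ and $CN$.
Set $\varepsilon=A/I_N$. For each site $X\in\beta\mathbb Z^n$ with $f(X)>0$
define a charge $Q_X$ and a size $\ell_X$ by
\begin{equation}\label{Q}
Q_X=\varepsilon\ell_X^{n-2}=f(X)\beta^n/A ,
\end{equation}
and put
\[
H(x)=1+\varepsilon\sum_XU\Big(\frac{x-X}{\ell_X}\Big).
\]
The total charge is at most $C/A$. Also $\ell_X/\beta\to0$ uniformly as
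$\beta\to0$.

Let $h_X$ be the potential of all clusters other than the one at $X$. The
functions $|x|^{2-n}$ and $|x|^{1-n}$ are locally integrable. Comparison of
lattice sums with integrals therefore gives
\begin{equation}\label{h}
c/A\le h_X\le C/A,\qquad|\nabla h_X|\le C/A\qquad\text{on }B(X,\beta/2).
\end{equation}
The same comparison and the lemma show that $H=1+O(1/A)$ outside the balls
$B(X,2\ell_X)$, and that $H\le CA$ everywhere.

Assign to each site one of the $q(q-1)/2$ coordinate planes in the span of
$x^1,\dots,x^q$, cyclically along the first lattice direction. Let $P_X$ be
the projector on that plane.

\medskip
\noindent\emph{The zigzag velocities}

Consider one cluster. Move $X$ to the origin and measure $t$ and $x$ in units
of $\ell_X$. Put
\[
H_w=1+h_X(X)+\varepsilon U_w,\qquad \lambda_w=H_w^{1/(n-2)},\qquad
s_w=\sqrt{1-H_w^{-2}} .
\]
By (\ref{U}) and (\ref{h}), $H=H_w+O(\varepsilon)$ on $\Omega_w$, and
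\[
c/A\le s_\emptyset^2\le C/A,\qquad 0<s_{w'}^2-s_w^2\le C\varepsilon .
\]
Define $\alpha_{w'}\in(0,\pi/2)$ by $\cos\alpha_{w'}=s_w/s_{w'}$. Then
$\alpha_{w'}=O_A(N^{-1/2})$.

For $k\ge1$, let $\varsigma_k(t)$ have period $r_{k-1}$, and equal $-1$ on
$[r_{k-1}/4,3r_{k-1}/4)$ and $+1$ on the rest of $[0,r_{k-1})$. Put $m=N^2$.
Identify the plane of $P_X$ with $\mathbb C$ and define, for $|w|=k$,
\[
\theta_\emptyset=\frac{2\pi\lfloor t\rfloor}{m},\qquad
\theta_{w'}=\theta_w+\alpha_{w'}\varsigma_{k+1},\qquad
v_w=s_we^{i\theta_w},\qquad z_w(t)=\int_0^tv_w .
\]
The angle $\theta_w$ is constant between consecutive points of
$r_k\mathbb Z$. The difference
\[
v_{w'}-v_w=i\varsigma_{k+1}\,s_{w'}\sin\alpha_{w'}\,e^{i\theta_w}
\]
has zero mean on each such interval. Hence all $v_w$ and $z_w$ have period
$m$. With $\kappa=N^{-1/2}\ln N$ we have
\begin{equation}\label{dv}
v_{w'}-v_w=O_A(\kappa),\qquad z_{w'}-z_w=O_A(\kappa r_k).
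\end{equation}

We also need the continuity estimate
\begin{equation}\label{mod}
v_w(t)-v_w(t')=O_A(\kappa)\qquad\text{for }|t-t'|\le Nr_k .
\end{equation}
Since $4$ divides $b$, the jumps of $\varsigma_k$ lie in
$r_k\mathbb Z\setminus r_{k-1}\mathbb Z$. Different levels thus never jump at
the same time, and every jump of every $\theta_w$ is $O_A(N^{-1/2})$. Let
$l=k-\lceil\log_bN\rceil$. If $l\ge0$, then $\theta_{w|l}$ jumps at most once
between $t$ and $t'$, and the remaining $\lceil\log_bN\rceil$ levels
contribute $O_A(\kappa)$. If $l<0$, the same bound covers all the levels, and
$\theta_\emptyset$ changes by $O(N/m)$. This proves (\ref{mod}).

Let $\psi_r(t)=r^{-1}\psi(t/r)$, where $\psi$ is an even nonnegative
mollifier supported in $[-1,1]$. We smooth on two different scales:
\[
\bar z_w=z_w*\psi_{r_k},\qquad \bar v_w=v_w*\psi_{Nr_k}.
\]
Then $|\bar v_w|\le s_w$, and (\ref{mod}) gives
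\begin{equation}\label{sm}
\frac{|\bar z_w-z_w|}{r_k}+|\dot{\bar z}_w-v_w|+|\bar v_w-v_w|
+Nr_k|\dot{\bar v}_w|=O_A(\kappa).
\end{equation}

\medskip
\noindent\emph{The coordinates}

Let $\Lambda(v)$ be the pure boost with velocity $v$, and let
$\iota x=(0,x)$. Define linear maps from $\R^n$ to $\R^D$ by
$L_w(t)=\lambda_w\Lambda(\bar v_w(t))\,\iota$. All Lorentz factors are at most
$CA$, so (\ref{dv}) and (\ref{sm}) imply
\begin{equation}\label{L}
L_{w'}-L_w=O_A(\kappa),\qquad \dot L_w=O_A\big(\kappa/(Nr_k)\big).
\end{equation}
Define maps $\Phi_w:\R^D\to\R^D$ by
\begin{align*}
\Phi_\emptyset(t,x)&=(t,\bar z_\emptyset)+L_\emptyset x,\\
\Phi_{w'}(t,x)&=\Phi_w(t,x)+(0,\bar z_{w'}-\bar z_w)+(L_{w'}-L_w)(x-c_{w'}).
\end{align*}
Let $\chi_\emptyset$ equal $1$ for $|x|\le m$, vanish for $|x|\ge2m$, and have
gradient $O(1/m)$. The new coordinates are
\begin{equation}\label{Phi}
\Phi=\mathrm{id}+\chi_\emptyset(\Phi_\emptyset-\mathrm{id})
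+\sum_{w'}\chi_{w'}(\Phi_{w'}-\Phi_w).
\end{equation}

For $x\in2B_w$ we have $\partial_x\Phi_w=L_w$ and
\[
\partial_t\Phi_w=(1,\dot{\bar z}_w)+\dot L_\emptyset x
+\sum_{l=1}^k\big(\dot L_{w|l}-\dot L_{w|l-1}\big)(x-c_{w|l}).
\]
Since $|x-c_{w|l}|\le2r_l$, each of the last $k+1$ terms is $O_A(\kappa/N)$
by (\ref{L}). This is the reason for smoothing the boosts on the longer
scale. Thus $\partial_t\Phi_w=(1,v_w)+O_A(\kappa)$.

On $\Omega_\emptyset$ we have $\Phi=\Phi_\emptyset$, and on $\Omega_{w'}$ we
have $\Phi=\Phi_{w'}-(1-\chi_{w'})(\Phi_{w'}-\Phi_w)$. By (\ref{dv}),
(\ref{sm}) and (\ref{L}), the difference $\Phi_{w'}-\Phi_w$ is
$O_A(\kappa r_k)$ there, and its derivative is $O_A(\kappa)$. So
$D\Phi=D\Phi_w+O_A(\kappa)$ on every $\Omega_w$.

The boost $\Lambda(v_w)$ sends the unit time vector to $H_w(1,v_w)$. Write
$g_H=e^T\eta\,e$, where $e=\diag(H^{-1},H^{1/(n-2)},\dots,H^{1/(n-2)})$. We
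have shown that
\begin{equation}\label{in}
D\Phi\,e^{-1}=\Lambda(v_w)+O_A(\kappa)\qquad\text{on }\Omega_w .
\end{equation}

It remains to consider $2\le|x|\le2m$, where only the first correction in
(\ref{Phi}) is present. Over a time $N$, $v_\emptyset$ changes by
$O(s_\emptyset N/m)$. Hence $\dot L_\emptyset=O(s_\emptyset/m)$. Moreover
$L_\emptyset-\iota$, $\dot{\bar z}_\emptyset$ and $\bar z_\emptyset/m$ are all
$O(s_\emptyset)$. So $D\Phi=I+O(A^{-1/2})$ in this region.

Now return to the original units. The tubes $|x-X|\le2m\ell_X$ are disjoint
for small $\beta$. Use (\ref{Phi}) in each tube and the identity elsewhere.
Then
\begin{equation}\label{out}
D\Phi\,e^{-1}=I+O(A^{-1/2})\qquad\text{outside the balls }B(X,2\ell_X).
\end{equation}
The displacement $\Phi-\mathrm{id}$ is periodic in $t$ in each tube, and
tends uniformly to zero as $\beta\to0$. Thus $\Phi$ is a proper local
diffeomorphism of $\R^D$, and hence a diffeomorphism. Let $g=\Phi_*g_H$.
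Boosts preserve $\eta$, so (\ref{in}) and (\ref{out}) give
\begin{equation}\label{close}
\sup|g-\eta|\le CA^{-1/2}+O_A(\kappa).
\end{equation}

\medskip
\noindent\emph{The limiting source}

Since $\sqrt{-g_H}=H^{2/(n-2)}$, the measure with density
$\sqrt{-g}\,G^{\mu\nu}$ is the image under $\Phi$ of
\[
K\,(\mathcal M\tau\mathcal M^T)^{\mu\nu}\,dt\,d^nx,\qquad
\mathcal M=H^{-1}D\Phi\,e^{-1}.
\]
On $\Omega_w$ put $\hat v=e^{i\theta_w}$ and $\mathbf k=(1,\hat v)$. On the
plane spanned by the time direction and $\hat v$, the matrix
$H_w^{-1}\Lambda(v_w)$ equals
$\left(\begin{smallmatrix}1&s_w\\s_w&1\end{smallmatrix}\right)$. On the
orthogonal complement it equals $H_w^{-1}I$. We have $1-s_w\le H_w^{-2}$ and
$H\le CA$. So for large $N$, (\ref{in}) gives
$\mathcal M=\mathbf k\mathbf k^T+O(1/H)$. By (\ref{tau}),
\begin{equation}\label{main}
\mathcal M\tau\mathcal M^T=
\big[H\nu+|\nabla H|^2-(\hat v\cdot\nabla H)^2\big]\,\mathbf k\mathbf k^T
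+O(|\tau|/H).
\end{equation}
Outside the balls $B(X,2\ell_X)$, the whole left side is $O(|\tau|/H)$ by
(\ref{out}). By (\ref{parts}), the total error per unit time is bounded by a
constant times
\begin{equation}\label{err}
\int\frac{|\tau|}{H}\,d^nx\le C\int\nu\,(1+\ln H)\,d^nx\le\frac{C\ln A}{A}.
\end{equation}

At fixed $x$, the main term of (\ref{main}) is a trigonometric polynomial of
degree at most four in $\theta_w$. In the units of the cluster,
$\theta_w-\theta_\emptyset$ has period $1$, while $\theta_\emptyset$ runs
through the multiples of $2\pi/m$. For $m\ge5$ the time average therefore
equals the average over all unit vectors $\hat v$ in the plane of $P_X$. In
particular, it does not depend on $w$.

Next we integrate over $B(X,2\ell_X)$. By (\ref{Q}) the self-energy of the
cluster is $\varepsilon^2\ell_X^{n-2}I_N=AQ_X=f(X)\beta^n$. Hence
\[
\int H\nu=f(X)\beta^n\big(1+O(1/A)\big),\qquad
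\int\partial_aH\partial_bH=f(X)\beta^n\Big(\frac{\delta_{ab}}n+O(1/A)\Big).
\]
The second formula uses three facts. The potential $U$ is invariant under
signed permutations. Only a fraction $O(1/N)$ of $I_N$ comes from outside
$2B_\emptyset$. Finally, $\int|\nabla h_X|^2\le C\ell_X^n$ is negligible
against the self-energy as $\beta\to0$, and so is the cross term by the
Cauchy--Schwarz inequality.

The average of $\mathbf k\mathbf k^T$ over $\hat v$ is $\diag(1,P_X/2)$. The
time-averaged main term of one cluster is thus
\[
K\Big(2-\frac1n\Big)f(X)\beta^n\big[\diag(1,P_X/2)+O(1/A)\big].
\]
As $\beta\to0$, the periods $m\ell_X$ and the displacement $\Phi-\mathrm{id}$
tend to zero. A continuous test function therefore sees only the time
averages, and the sum over $X$ is a Riemann sum. The mean of $P_X/2$ over the
coordinate planes is $1/q$ times the projector on $x^1,\dots,x^q$. Together
with (\ref{err}), this gives in the iterated limit
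\[
\sqrt{-g}\,G^{\mu\nu}\to K\Big(2-\frac1n\Big)f(x)\,
\diag(1,1/q,\dots,1/q,0,\dots,0).
\]
In the same limit $g\to\eta$ uniformly, by (\ref{close}).

Finally, choose functions $f$ for which $K(2-1/n)f\,d^nx$ converges to
$\sigma$ against continuous functions of compact support. Take a diagonal
sequence $g_j$ with respect to a countable dense family of test functions
which includes cutoffs for an exhaustion of $\R^D$. The dominant energy
condition and (b) give $|G^{\mu\nu}|\le CG^{00}$, with $C$ depending only on
$D$. So the sources are bounded in $L^1_{\rm loc}$, and convergence extends to
all test functions. By (b), an index can be lowered with $\eta$ in the limit.
This proves Theorem \ref{t3}. $\square$

\section{Discussion}\label{s4}

We list the consequences of these results and then weigh them.

(i) \emph{What the restriction depends on.}
For $D_E\ge2$ the branes of Theorem \ref{t3} have
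$(D-3)\sigma+qp+P_\perp=(D-2)\sigma\neq0$. So slowness cannot be dropped from
Theorem \ref{t1}, even if one adds uniform convergence and the dominant and
strong energy conditions. The bound $D_E\le2$ of \cite{zlo} follows from
positive energy together with slow time dependence. It does not follow from
the degree of the curvature form.

(ii) \emph{The role of coordinates.}
There is no conflict with \cite{gt}. Our sequences do not converge in
$W^{1,2}$, and the limit of the curvature is not the curvature of the limit.
As with any limit of spacetimes \cite{ger}, the result depends on how the
members of the sequence are identified. In their static coordinates the
solutions of Theorem \ref{t3} have $\cT=O(1/A)$ in $L^1$ per unit time, but
the metric is far from $\eta$ inside the clusters. In the coordinates
(\ref{Phi}) the metric is close to $\eta$, and the energy is mostly kinetic.
The tension in Theorem \ref{t2} is invariant: it is the integral of the energy
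density over the proper transverse volume, which extends the pill-box
definition of \cite{zlo}. Weighted with the warp factor $W^{q+1}$, that
integral tends to zero.

(iii) \emph{Gravitational energy.}
Take $D=4$, $q=3$ and a uniform $\sigma$ in Theorem \ref{t3}. The limit is
Minkowski space filled with radiation. The effective gravitational
stress-energy $G[\eta]-\cT$ is traceless and has \emph{negative} energy
density, although the matter obeys the dominant energy condition. Hence the
derivative assumptions in the positivity theorem of \cite{gw} cannot be
omitted.

(iv) \emph{Scalar curvature.}
By (\ref{tau}) with $d=1$ and the Hamiltonian constraint, the scalar curvature
of $\gamma_j$ in Theorem \ref{t2} is a fixed positive multiple of the energy
density. Thus, in every dimension $n\ge3$, metrics of nonnegative scalar
curvature can converge uniformly to the Euclidean metric while their scalar
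curvature converges to a positive point mass. This contrasts with the
preservation results of \cite{ham} for the total scalar curvature under
stronger convergence.

$\bullet$ On the favourable side, Einstein's equations with ordinary matter
admit a thin limit which is a radiation-filled 3-brane in ten flat noncompact
dimensions. No higher-curvature terms are needed, and the approximating
solutions are not products.

$\bullet$ On the unfavourable side, this brane does not attract distant
bodies, and its internal structure spans a very large range of scales. We
have not studied its stability, and we do not claim that it localizes
four-dimensional gravity. Theorem \ref{t3} produces only traceless sources.
Whether a pure-tension brane with $D_E>2$ can be a thin limit of metrics
obeying the dominant energy condition remains open. By Theorem \ref{t1}, such
a limit cannot be slow.

\end{document}
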